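\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\epf}{\hbox{}\nobreak\hfill\rule{2mm}{2mm}\par\smallskip}

\begin{document}
\title{From self-duality to the Ray--Knight representation\\
of Feller's branching diffusion with logistic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} {\tt 60J55} (Primary)
{\tt 60J70, 60J80, 60H10} (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Ray--Knight representation, local
time drift, logistic Feller diffusion, self-duality, exponential martingale.}}

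\vspace{-1.5cm}
\begin{abstract}
Pardoux and Wakolbinger identified the local times of a reflected Brownian
motion with a local time drift with the field of logistic Feller diffusions,
jointly in the level and in the ancestral mass. We give a short proof of their
theorem. Tanaka's formula is summed by parts against an independent logistic
diffusion which runs downwards through the levels, and this yields the Laplace
functional of the local times. The proof needs no excursion filtration, no
particle approximation and no auxiliary upper barrier.
\end{abstract}

\section{Introduction}
If reflected Brownian motion is run until its local time at the origin exceeds
$x$, then its local times, read as a function of the level, form a critical
Feller branching diffusion started from $x$. This is the second Ray--Knight
theorem \cite[Chapter XI]{RY}. The Brownian path explores a forest of family
trees, and its local time at level $t$ is the size of generation $t$.

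Supercritical reproduction together with pairwise competition leads instead to
{\em Feller's branching diffusion with logistic growth} \cite{La},
\begin{equation}\label{logistic}
dZ_t=(\theta Z_t-\gamma Z_t^2)\,dt+2\sqrt{Z_t}\,dW_t,\qquad Z_0=x .
\end{equation}
The constants $\theta,\gamma>0$ are fixed from now on. Le, Pardoux and
Wakolbinger \cite{LPW} showed, by passing to the limit in particle systems, that
\eqref{logistic} also has a Ray--Knight representation. The exploring path $H$
then has the drift $\theta/2-\gamma\ell$, where $\ell$ is the local time it has
already spent at its present level. Pardoux and Wakolbinger \cite{PW} gave a
proof by stochastic calculus, and strengthened the result to an identity between
random fields indexed by $t$ and $x$. It is this stronger theorem that we prove
here.

The starting point of \cite{PW}, and ours, is Tanaka's formula. It shows that
the local times of $H$ at the relevant stopping time $S_x$ satisfy the
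integrated form of \eqref{logistic}, with the noise term replaced by
\begin{equation}\label{noise}
2\int_0^{S_x}\one_{\{H_s\le t\}}\,dB_s ,
\end{equation}
where $B$ is the Brownian motion driving $H$. Two difficulties remain. The first
is to see that \eqref{noise} is a martingale in the level $t$. In \cite{PW} this
is done by the method of Norris, Rogers and Williams \cite{NRW}, which uses a
time change for each level, the resulting excursion filtration, and an integral
representation of the random variables measurable for that filtration. The
second is that $S_x$ is not known beforehand to be finite. For this reason $H$
is reflected at an upper barrier, which has to be removed afterwards.

Later work has widened the scope of the theorem. Ba and Pardoux \cite{BP} extend
the approach of \cite{NRW,PW} to more general drifts. Li, Pardoux and
Wakolbinger \cite{LiPW} allow jumps, and also modify $H$ above an auxiliary
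level. Berestycki, Fittipaldi and Fontbona \cite{BFF} obtain a different
representation by pruning L\'evy trees. For perturbed reflecting Brownian
motion, A\"id\'ekon, Hu and Shi \cite{AHS} write terms like \eqref{noise} as
white noise integrals, again by means of the excursion filtration.

Our proof does not ask whether \eqref{noise} is a martingale in $t$. If $U$ is a
random function independent of $(H,B)$, then integrating $U$ against
\eqref{noise} gives $I=2\int_0^{S_x}U(H_s)\,dB_s$, an ordinary It\^o integral in
the time $s$. We take for $U$ a logistic diffusion with immigration rate $\phi$,
run from a level $T$ down to $0$. With $Y$ denoting the local time profile, a
summation by parts gives
\begin{equation}\label{idea}
\int_0^T\phi(t)Y_t\,dt+J+\tfrac12\langle J\rangle
=xU(0)+I+\tfrac12\langle I\rangle ,
\end{equation}
where $J$ is an It\^o integral with respect to the noise of $U$. Change signs,
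exponentiate and take expectations. The two exponential martingales drop out,
and what is left is $\E\exp(-\int_0^T\phi Y\,dt)=\E\exp(-xU(0))$. The same
computation applies to the solution of \eqref{logistic}, so the two laws agree.
If $H$ is stopped before $S_x$, then \eqref{idea} becomes an inequality, and
this inequality shows that $S_x$ is finite. One computation thus disposes of
both difficulties.

The choice of $U$ comes from the known self-duality of logistic branching, see
Horridge and Tribe \cite{HT} and Hutzenthaler and Wakolbinger
\cite[Theorem 3]{HW}. Alkemper and Hutzenthaler \cite{AH} explain this duality
through forward and backward particle systems, and Foucart \cite{Fo} extends it
to other branching mechanisms. Adding a source term to a dual equation in order
to reach occupation functionals is a classical device, see Iscoe \cite{Is}. For
$\gamma=0$ the function $U$ solves a Riccati equation, as in the familiar
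computations with exponential martingales in \cite[Chapter XI]{RY}. What we add
is the pathwise form \eqref{idea} of the duality, which applies to a process $Y$
not yet known to be a Markov process or a semimartingale. No duality theorem and
no Ray--Knight theorem is assumed below.

Section \ref{coupling} describes the random field, and Section \ref{main} states
the Theorem. The proof is in Section \ref{proof}, its core being Subsection
\ref{ssdual}. Section \ref{remarks} contains two remarks.

\section{The coupling over the ancestral masses}\label{coupling}
We follow the set-up of \cite{PW}. Let $\R_+=[0,\infty)$, and let $E$ be the set
of continuous functions $\R_+\to\R_+$ with compact support. For $z\in E$ we
always write
\[ b(t)=\theta-2\gamma z(t), \]
so that $b$ is bounded and continuous, and $b\le\theta$. For $x\ge0$ let
$Z^{x,z}$ be the pathwise unique nonnegative solution of
\begin{equation}\label{Zz}
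Z_t=x+\int_0^t\big(b(u)Z_u-\gamma Z_u^2\big)\,du+2\int_0^t\sqrt{Z_u}\,dW_u .
\end{equation}
It describes the descendants of a mass $x$ which compete with each other and
with a given population $z$. Let $\mathbf P_x(z,\cdot)$ be the law of
$z+Z^{x,z}$. These laws are carried by $E$ and satisfy the Chapman--Kolmogorov
equations \cite{La,PW}. Both facts will also come out of our proof.

\begin{definition}
The field $\{Z^x_t,\ t,x\ge0\}$ is given by the $E$-valued Markov process
$(Z^x)_{x\ge0}$ with $Z^0\equiv0$ and transition probabilities
$(\mathbf P_x)_{x\ge0}$.
\end{definition}
In particular $Z^x$ has the law of the solution of \eqref{logistic}. About the
long time behaviour of \eqref{Zz} we need only a standard bound.

\begin{lemma}\label{mass}
For all $x\ge0$ and $z\in E$ we have $\E\int_0^\infty Z^{x,z}_t\,dt<\infty$.
\end{lemma}
{\sc Proof:} Define $F$ on $\R_+$ by $F(0)=0$ and
\[ F'(y)=\frac12\int_y^\infty
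\exp\Big(\frac12\int_y^v(\theta-\gamma w)\,dw\Big)dv .\]
Then $F'>0$ and $2F''(y)+(\theta-\gamma y)F'(y)=-1$. Since $b\le\theta$, It\^o's
formula shows that $F(Z^{x,z}_t)+\int_0^tZ^{x,z}_u\,du$ is a nonnegative local
supermartingale. Hence the expectation in question is at most $F(x)$. \epf

\section{The Ray--Knight representation}\label{main}
The exploring path is an $\R_+$-valued continuous semimartingale which solves
\begin{equation}\label{H}
H_s=B_s+\frac12L_s(0)+\frac\theta2s-\gamma\int_0^sL_r(H_r)\,dr,\qquad s\ge0 .
\end{equation}
Here $B$ is a standard Brownian motion in the underlying filtration $(\F_s)$,
and $L_s(t)$ is the semimartingale local time of $H$ at time $s$ and level $t$,
taken right continuous in $t$. By Proposition \ref{exist} below, \eqref{H} has a
weak solution, which is unique in law. For $x\ge0$ put
\begin{equation}\label{S}
S_x=\inf\{s>0:\ L_s(0)>x\}.
\end{equation}

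\medskip\noindent
{\bf Theorem} (Pardoux and Wakolbinger \cite{PW}) {\em The times $S_x$ are a.s.\
finite, and the field $\{L_{S_x}(t),\ t,x\ge0\}$ is equal in law to
$\{Z^x_t,\ t,x\ge0\}$.}

\section{Proof of the Theorem}\label{proof}
As in \cite{PW}, the dependence on $x$ is handled by letting the path start in
the presence of a local time profile $z\in E$:
\begin{equation}\label{Hz}
H_s=B_s+\frac12L_s(0)+\int_0^sg_r\,dr,\qquad
g_r=\frac\theta2-\gamma z(H_r)-\gamma L_r(H_r).
\end{equation}
We keep the notation $L$ and $S_x$ for this equation. The case $z\equiv0$ is
\eqref{H}.

\begin{proposition}\label{exist}
For each $z\in E$, weak existence and uniqueness in law hold for \eqref{Hz}.
\end{proposition}

\begin{proposition}\label{RK}
Let $z\in E$ and $x\ge0$. For any weak solution of \eqref{Hz} we have
$\E S_x<\infty$, and $\{L_{S_x}(t),\ t\ge0\}$ has the law of $Z^{x,z}$.
\end{proposition}

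Proposition \ref{exist} only shows that the Theorem speaks of a well defined
process, and is not used in the other subsections.

We shall use the following textbook facts. For a solution of \eqref{Hz}, the
measure $dL_s(0)$ is carried by $\{s:H_s=0\}$. The finite variation part of $H$
therefore charges no level $t>0$, and $L$ is jointly continuous on $\R_+^2$
\cite[Theorem VI.1.7]{RY}. Tanaka's formula for $(H_s-t)^-$
\cite[Theorem VI.1.2]{RY} reads
\begin{equation}\label{tanaka}
L_s(t)+2(H_s\wedge t)=2\int_0^s\one_{\{H_r\le t\}}\,dH_r,\qquad t\ge0 .
\end{equation}
The occupation times formula \cite[Exercise VI.1.15]{RY} gives, for Borel
$G\ge0$,
\begin{equation}\label{occ}
\int_0^sG\big(H_r,L_r(H_r)\big)\,dr
=\int_0^\infty\!\!\int_0^{L_s(t)}G(t,\ell)\,d\ell\,dt .
\end{equation}
Finally, let $N$ be the value at a finite stopping time of a continuous local
martingale started from $0$. We write $\langle N\rangle$ for the quadratic
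variation at that time, and $\Ex(N)=\exp(N-\frac12\langle N\rangle)$. Then
$\E\,\Ex(N)\le1$, with equality under Novikov's condition
$\E\exp(\frac12\langle N\rangle)<\infty$ \cite[Proposition VIII.1.15]{RY}.

\subsection{Proof of Proposition \ref{exist}}
This is the Girsanov argument of \cite{PW}, with \eqref{occ} taking the place of
their estimates for Brownian bridges.

Let first $H=B+\frac12L(0)$ be reflected Brownian motion, and define $g$ as in
\eqref{Hz}. In law, $H=|X|$ and $L_s(t)=K_s(t)+K_s(-t)$, where $X$ is a Brownian
motion with local times $K$. By the strong Markov property and L\'evy's theorem,
$\P(K_s(\pm t)>\ell)=\P(|X_s|>t+\ell)\le e^{-(t^2+\ell^2)/(2s)}$. Hence, by
\eqref{occ},
\begin{align*}
\E\int_0^se^{aL_r(H_r)^2}dr
&=\int_0^\infty\!\!\int_0^\infty e^{a\ell^2}\,\P(L_s(t)>\ell)\,d\ell\,dt\\
&\le2\int_0^\infty\!\!\int_0^\infty e^{a\ell^2-\ell^2/(8s)-t^2/(2s)}\,d\ell\,dt ,
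\end{align*}
which is finite for $a<1/(8s)$. Divide $[0,s]$ into intervals $\Delta$ of equal
length $\delta<1/(8s\gamma^2)$. Since $z$ is bounded, Jensen's inequality gives
\[ \E\exp\Big(\frac12\int_\Delta g_r^2\,dr\Big)
\le\frac1\delta\,\E\int_0^se^{\delta g_r^2/2}\,dr<\infty .\]
Novikov's condition thus holds on each of these intervals, which makes
$\Ex(\int_0^sg_r\,dB_r)$, $s\ge0$, a martingale \cite[Corollary 3.5.14]{KS}. It
is the density process of a probability measure on the canonical path space, and
under this measure $H$ solves \eqref{Hz} by Girsanov's theorem.

Conversely, given any solution, let
$\tau_n=n\wedge\inf\{s:\int_0^sg_r^2\,dr\ge n\}$. Under
$d\mathbb Q=\Ex(-\int_0^{\tau_n}g_r\,dB_r)\,d\P$ the process
$\tilde B_s=B_s+\int_0^{s\wedge\tau_n}g_r\,dr$ is a Brownian motion, and up to
time $\tau_n$ the path $H$ is its Skorokhod reflection. So $\tau_n$,
$H_{\cdot\wedge\tau_n}$ and
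$d\P/d\mathbb Q=\Ex(\int_0^{\tau_n}g_r\,d\tilde B_r)$ are functionals of
$\tilde B$ which do not depend on the solution chosen. This determines the law
of $H_{\cdot\wedge\tau_n}$ under $\P$, and $\tau_n\to\infty$ because $g$ is
continuous. \epf

\subsection{Proof of Proposition \ref{RK}}
Fix $T>0$ and a continuous function $\phi:[0,T]\to\R_+$. On a separate filtered
probability space $(\Omega',\F',(\F'_r),\P')$, choose a Brownian motion $\beta$
and a nonnegative solution $\{V_r,\ 0\le r\le T\}$ of
\begin{equation}\label{V}
dV_r=\big(\phi(T-r)+b(T-r)V_r-2V_r^2\big)\,dr+\sqrt{2\gamma V_r}\,d\beta_r,
\qquad V_0=0 .
\end{equation}
To see that one exists, replace $V_r$ by $V_r^+$ on the right. The coefficients
are continuous, so there is a weak solution up to explosion
\cite[Theorem IV.2.3]{IW}. It stays nonnegative, since below $0$ the noise
vanishes and the drift is nonnegative. It does not explode, since the drift is
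bounded above. Uniqueness is not needed.

The next statement, proved in Subsection \ref{ssdual}, concerns a version of
\eqref{Zz} in which the noise $dM_s$ is deposited at a moving level $h_s$. It
says that the order in which the levels are visited does not matter.

\begin{proposition}\label{dual}
On a filtered probability space $(\Omega,\F,(\F_s),\P)$, let $M$ be a continuous
local martingale, $h$ a continuous adapted $\R_+$-valued process, and $\sigma$ a
finite stopping time. Let $Y$ and $R$ be random continuous functions from
$[0,T]$ to $\R_+$, with $R$ nondecreasing. Suppose that for each $t\in[0,T]$,
a.s.,
\begin{gather}
Y_t+R_t=x+\int_0^t\big(b(u)Y_u-\gamma Y_u^2\big)\,du
+\int_0^\sigma\one_{\{h_s\le t\}}\,dM_s ,\label{A}\\
\int_0^\sigma\one_{\{h_s\le t\}}\,d\langle M\rangle_s=4\int_0^tY_u\,du .\label{B}
\end{gather}
Then
\[ \E\exp\Big(-\int_0^T\phi(t)Y_t\,dt\Big)\ge\E'\exp(-xV_T), \]
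with equality if $R\equiv0$.
\end{proposition}
Note that $Y$ and $R$ are not required to be adapted to any filtration.

We apply this twice. First, $Y=Z^{x,z}$ satisfies \eqref{A} and \eqref{B} with
\[ h_s=s,\qquad M_s=2\int_0^s\sqrt{Z^{x,z}_u}\,dW_u,\qquad\sigma=T,
\qquad R\equiv0 .\]
Second, let $H$ solve \eqref{Hz} and let $\sigma\le S_x$ be a finite stopping
time. Insert \eqref{Hz} into \eqref{tanaka}, and evaluate the drift term by
\eqref{occ}:
\begin{align*}
L_\sigma(t)+2(H_\sigma\wedge t)=L_\sigma(0)
&+\int_0^t\big(b(u)L_\sigma(u)-\gamma L_\sigma(u)^2\big)\,du\\
&+2\int_0^\sigma\one_{\{H_s\le t\}}\,dB_s .
\end{align*}
Thus $Y=L_\sigma(\cdot)$ satisfies \eqref{A} with
\[ h=H,\qquad M=2B,\qquad R_t=x-L_\sigma(0)+2(H_\sigma\wedge t). \]
This $R$ is nondecreasing, and it is nonnegative because $\sigma\le S_x$.
Condition \eqref{B} is a case of \eqref{occ}. The two applications together give
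\begin{equation}\label{compare}
\E\exp\Big(-\int_0^T\phi(t)L_\sigma(t)\,dt\Big)\ge
\E\exp\Big(-\int_0^T\phi(t)Z^{x,z}_t\,dt\Big)
\end{equation}
for all $T$ and $\phi$, with equality if $L_\sigma(0)=x$ and $H_\sigma=0$ a.s.

Take $\sigma=S_x\wedge n$ and $\phi\equiv\lambda>0$, and let $T\to\infty$. Since
$\int_0^\infty L_\sigma(t)\,dt=\sigma$, we get
\[ \E\big[1-e^{-\lambda(S_x\wedge n)}\big]
\le\lambda\,\E\int_0^\infty Z^{x,z}_t\,dt .\]
Divide by $\lambda$, and let $\lambda\downarrow0$ and then $n\to\infty$. By
Lemma \ref{mass}, $\E S_x<\infty$.

We may therefore take $\sigma=S_x$. Then $L_\sigma(0)=x$ by continuity, and
$H_\sigma=0$ because $S_x$ lies in the support of $dL_s(0)$. So \eqref{compare}
is an equality. Both processes in it are continuous in $t$. Letting
$\phi(t)\,dt$ converge weakly to $\sum_j\lambda_j\delta_{t_j}$, we see that
their finite dimensional distributions have the same Laplace transforms. \epf

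\subsection{Proof of Proposition \ref{dual}}\label{ssdual}
We work on the product of the two probability spaces, and write $\P$ and $\E$
for the product measure and its expectation. By independence, $M$ is a local
martingale in the filtration $(\F_s\otimes\F')_s$, in which all of $V$ is known
at time $0$. Likewise $\beta$ is a Brownian motion in $(\F\otimes\F'_r)_r$, in
which all of $Y$ is known at time $0$. Put $U(t)=V_{T-t}$ for $0\le t\le T$ and
$U(t)=0$ for $t\ge T$. In these two filtrations respectively, define the It\^o
integrals
\[ I=\int_0^\sigma U(h_s)\,dM_s,\qquad
J=\int_0^TY_{T-r}\sqrt{2\gamma V_r}\,d\beta_r .\]
Using \eqref{B} for the first one, we find
\begin{equation}\label{brackets}
\tfrac12\langle I\rangle=2\int_0^TU(t)^2\,Y_t\,dt,\qquad
\tfrac12\langle J\rangle=\gamma\int_0^TU(t)\,Y_t^2\,dt .
\end{equation}

\medskip\noindent
{\em Step 1: Summation by parts.} Let $t_i=iT/n$. Since $U(T)=0$,
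\begin{equation}\label{abel}
\sum_{i=1}^nY_{t_i}\big(U(t_{i-1})-U(t_i)\big)
=U(0)Y_0+\sum_{i=1}^nU(t_{i-1})\big(Y_{t_i}-Y_{t_{i-1}}\big).
\end{equation}
The left side is a Riemann sum for the It\^o integral $\int_0^TY_{T-r}\,dV_r$.
By \eqref{V} it converges in probability to
\[ \int_0^TY\,(\phi+bU-2U^2)\,dt+J .\]
On the right side we insert \eqref{A}. The terms coming from $R$ are
nonpositive, because $U\ge0$, $R_0\ge0$ and $R$ is nondecreasing. The remaining
terms add up to
\[ xU(0)+\int_0^TU_n\,(bY-\gamma Y^2)\,dt+\int_0^\sigma U_n(h_s)\,dM_s ,\]
where $U_n=U(t_{i-1})$ on $(t_{i-1},t_i]$, and $U_n=U$ outside $(0,T]$. As
$U_n\to U$ uniformly on $\R_+$ and $\langle M\rangle_\sigma<\infty$, this
converges in probability to
\[ xU(0)+\int_0^TU\,(bY-\gamma Y^2)\,dt+I .\]
In the limit of \eqref{abel} the terms $\int_0^TbUY\,dt$ cancel, and the two
cubic terms are those of \eqref{brackets}. We obtain
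\[ \int_0^T\phi Y\,dt+J+\tfrac12\langle J\rangle
\le xU(0)+I+\tfrac12\langle I\rangle ,\]
that is,
\begin{equation}\label{key}
\exp\Big(-\int_0^T\phi Y\,dt\Big)\,\Ex(-J)\ \ge\ \exp(-xV_T)\,\Ex(-I)
\qquad\text{a.s.},
\end{equation}
with equality if $R\equiv0$.

\medskip\noindent
{\em Step 2: Taking expectations.} The Proposition follows from \eqref{key} once
we know that
\begin{equation}\label{meanone}
\E[\Ex(-I)\mid V]=1\qquad\text{and}\qquad\E[\Ex(-J)\mid Y]=1 .
\end{equation}
The quadratic drifts provide the integrability needed for this. Let
$N=\int_0^\sigma\one_{\{h_s\le T\}}\,dM_s$ and
$N'=\int_0^T\sqrt{2\gamma V_r}\,d\beta_r$. Evaluate \eqref{A}, \eqref{B} and
\eqref{V} at $T$. Since $Y_T,R_T,V_T\ge0$ and $b\le\theta$,
\begin{align*}
N-\tfrac12\langle N\rangle
&\ge-x+\int_0^T\big(\gamma Y^2-(\theta+2)Y\big)\,dt,\\
N'-\tfrac12\langle N'\rangle
&\ge-\int_0^T\phi\,dt+\int_0^T\big(2U^2-(\theta+\gamma)U\big)\,dt .
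\end{align*}
For any $c>0$ the right sides are at least $c\int_0^TY\,dt-C$ and
$c\int_0^TU\,dt-C$ respectively, with a deterministic constant $C$ depending on
$c$. From $\E\,\Ex(N)\le1$ and $\E\,\Ex(N')\le1$ we conclude that
\begin{equation}\label{moments}
\E\exp\Big(c\int_0^TY\,dt\Big)<\infty,\qquad
\E\exp\Big(c\int_0^TU\,dt\Big)<\infty\qquad\text{for all }c>0 .
\end{equation}
Now let $A$ be an event determined by $V$ on which $\sup U\le k$, for some
constant $k$. By \eqref{brackets},
$\frac12\langle\one_AI\rangle\le2k^2\int_0^TY\,dt$, so \eqref{moments} gives
Novikov's condition for $-\one_AI$. Hence $\E\,\Ex(-\one_AI)=1$, which means
that $\E[\one_A\,\Ex(-I)]=\P(A)$. As $\sup U<\infty$ a.s., this proves the first
identity in \eqref{meanone}. For the second, take an event $A$ determined by $Y$
on which $\sup Y\le k$, and argue in the same way from
$\frac12\langle\one_AJ\rangle\le\gamma k^2\int_0^TU\,dt$. \epf

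\subsection{Completion of the proof of the Theorem}
It remains to restart the path at $S_x$, as is done in \cite{PW}. Let $H$ solve
\eqref{Hz}. By Proposition \ref{RK} the times $S_x$ are finite, so that
$\Lambda^x=z+L_{S_x}(\cdot)$ belongs to $E$. Moreover $\Lambda^x$ has the law
$\mathbf P_x(z,\cdot)$, and in particular $\Lambda^0=z$.

Fix $x,y\ge0$, and put $\hat H_s=H_{S_x+s}$ and $\hat B_s=B_{S_x+s}-B_{S_x}$.
The path $\hat H$ starts from $0$, and its local times are
$\hat L_s=L_{S_x+s}-L_{S_x}$. Hence $(\hat H,\hat B)$ satisfies \eqref{Hz} with
$z$ replaced by the $\F_{S_x}$-measurable function $\Lambda^x$. This is a
relation between paths, since $\hat L$ is the continuous occupation density of
$\hat H$. Also, $\hat B$ is a Brownian motion in the filtration
$(\F_{S_x+s})_s$. Consequently a regular conditional law of $(\hat H,\hat B)$
given $\F_{S_x}$ is a.s.\ the law of a weak solution of \eqref{Hz} with profile
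$\Lambda^x$.

The time at which $\hat L(0)$ first exceeds $y$ is $\hat S_y=S_{x+y}-S_x$, so
$\Lambda^{x+y}=\Lambda^x+\hat L_{\hat S_y}(\cdot)$. Proposition \ref{RK} now
gives
\[ \P(\Lambda^{x+y}\in\cdot\mid\F_{S_x})=\mathbf P_y(\Lambda^x,\cdot)
\qquad\text{a.s.} \]
Since $\Lambda^{x'}$ is $\F_{S_x}$-measurable for $x'\le x$, the process
$(\Lambda^x)_{x\ge0}$ is Markov, starts from $z$, and has the transition
probabilities $(\mathbf P_y)$. (Taking expectations recovers the
Chapman--Kolmogorov equations.) For $z\equiv0$ this is the Theorem. \epf

\section{Concluding remarks}\label{remarks}
\subsection{The return of $H$ to the origin}
Pardoux and Wakolbinger point out in \cite[Section 5.1]{PW} that their upper
barrier could be avoided if $\E S_x<\infty$ were available before the law of the
local times has been identified. Inequality \eqref{compare} supplies such a
bound. An exploration which is interrupted before $S_x$ has not used all of its
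ancestral mass and may not be back at the origin. These two defects,
$x-L_\sigma(0)$ and $2(H_\sigma\wedge t)$, enter Tanaka's formula with the same
sign, so neither has to be estimated.

\subsection{The role of the logistic drift}
Formula \eqref{brackets} shows why the computation closes. The competition term
of $Y$ matches the quadratic variation produced by the noise of $U$, and the
competition term of $U$ matches the quadratic variation produced by the noise of
$Y$. This uses that the drift in \eqref{logistic} is quadratic, and
\eqref{moments} uses that $\gamma>0$. We make no claim about the more general
interactions of \cite{BP,LiPW,BFF}.

\end{document}
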